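# Deterministic Distributed Routing in $\tilde O(\tau_{\rm mix}\cdot 2^{\sqrt{\log n}})$ Rounds via a Birthday Sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that multicommodity routing on a network with mixing time $\tau_{\rm mix}$ can be solved deterministically in $\tilde O(\tau_{\rm mix}\cdot 2^{\sqrt{\log n}})$ rounds of the CONGEST model. The logarithm is binary, and no constant is hidden in the exponent. The previous overheads were $2^{O(\sqrt{\log n})}$ with randomization, by Ghaffari and Li [DISC'18], whose proof gives a constant of at least $10$, and $2^{O(\sqrt{\log n\log\log n})}$ without it, by Chang, Huang and Su [PODC'24].

More generally, for every $k\le\log n$, a deterministic preprocessing of $\tilde O(2^k\tau_{\rm mix}+n^{1/k})$ rounds lets us solve each later instance in $\tilde O(2^k\tau_{\rm mix})$ rounds. As a consequence, $T$ steps of a work-efficient PRAM algorithm can be simulated deterministically in $\tilde O(T\cdot 2^k\tau_{\rm mix}+n^{1/k})$ rounds.

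Our main tool is a sieve that joins random walks in pairs, as in Wagner's generalized birthday algorithm. It tolerates arbitrary deletions, and it fails so rarely that one fixed table of random choices works for all networks.

## 1 Introduction and Related Work

This paper studies how fast the nodes of a well-mixing network can connect given pairs by short paths of low congestion, without knowing the topology. Ghaffari, Kuhn and Su [10] introduced this problem to compute minimum spanning trees. Ghaffari and Li [11] gave a faster algorithm and used it to simulate parallel algorithms. We reduce its overhead and remove its randomness.

**The Distributed Model.** We work in CONGEST. The network is a connected graph $G$ with $n$ nodes and $m$ edges. Nodes have distinct $O(\log n)$-bit identifiers and initially see only their own edges. In a round, $O(\log n)$ bits may cross each edge in each direction. As in [11], local computation is unrestricted. The notation $\tilde O$ hides a fixed power of $\log n$.

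**The Routing Problem.** An instance of *multicommodity routing* is a list of pairs $(s_i,t_i)$, where $s_i$ knows the identifier of $t_i$. A solution joins each pair by a path, not necessarily simple, whose nodes know their neighbors on it. Its *dilation* is the largest path length. Its *congestion* is the largest total number of traversals of an edge.

An instance has *load* $W$ if each node $v$ occurs in it at most $W\deg(v)$ times. The instances of [11], in which each node occurs $\tilde O(1)$ times, have load $\tilde O(1)$.

**What Was Known?** The randomized algorithms of [10] and [11] take $\tau_{\rm mix}\cdot2^{O(\sqrt{\log n\log\log n})}$ and $\tau_{\rm mix}\cdot 2^{O(\sqrt{\log n})}$ rounds, respectively. The second begins by embedding a random graph of degree $2^{10\sqrt{\log n}}$; its authors did not optimize this constant.

Chang and Saranurak [7] gave the first deterministic algorithm with subpolynomial overhead. Chang, Huang and Su [5] improved it to $\mathrm{poly}(1/\phi)\cdot2^{O(\sqrt{\log n\log\log n})}$ rounds, where $\phi$ is the conductance. The recent account in [13] lists [11] and [5] as the best bounds.

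### 1.1 Our Results

#### 1.1.1 Multicommodity Routing

A lazy random walk stays in place with probability $1/2$ and otherwise crosses a uniformly random incident edge. Let $P_u^t$ be its distribution after $t$ steps from $u$, and let $\pi(v)=\deg(v)/2m$. We use the definition of [10, 11].

**Definition 1.** The *mixing time* $\tau_{\rm mix}$ is the least $t$ with $|P_u^t(v)-\pi(v)|\le\pi(v)/n$ for all nodes $u,v$.

**Theorem 2.** *For every integer $1\le k\le\log n$, there is a deterministic algorithm that preprocesses any network in*
$$\tilde O\big(2^k\tau_{\rm mix}+n^{1/k}\big)$$
*rounds. It then solves each multicommodity routing instance of load $\tilde O(1)$ in $\tilde O(2^k\tau_{\rm mix})$ rounds, with congestion and dilation $\tilde O(2^k\tau_{\rm mix})$. The hidden factors do not depend on $k$.*

The choices $k=\lceil\sqrt{\log n}\rceil$ and $k=\lceil\log\log n\rceil$ give the following.

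**Corollary 3.** *An instance of load $\tilde O(1)$ can be solved deterministically, including all preprocessing,*

1. *in $\tilde O(\tau_{\rm mix}\cdot2^{\sqrt{\log n}})$ rounds, or*
2. *in $\tilde O(\tau_{\rm mix}+n^{1/\log\log n})$ rounds, with congestion and dilation $\tilde O(\tau_{\rm mix})$.*

The random graphs of [11] have $\tau_{\rm mix}=O(\log n)$ with high probability. On them, the first bound is $\tilde O(2^{\sqrt{\log n}})$, and the second yields paths of polylogarithmic congestion and dilation in $n^{o(1)}$ rounds.

Since $\tau_{\rm mix}=O(\phi^{-2}\log n)$, we also improve the deterministic bound of [5]. That work has a tradeoff as well. On expanders, it spends $n^{O(1/k)}+(\log n)^{O(k)}$ rounds on preprocessing and $(\log n)^{O(k)}$ rounds per instance. Theorem 2 replaces $(\log n)^{O(k)}$ by $\tilde O(2^k)$.

**Local Computation.** Our algorithm consults a table of polynomial size that does not depend on the topology or the pairs. Each node finds the same table by exhaustive search, which the model permits. A random table works for all networks simultaneously with high probability. Given the table, routing needs only polynomial local computation.

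**The Method.** From [11] we take the basic step: two paths that meet at a node are concatenated if their far ends belong to the same part of a partition. In [11], the same nodes serve at all levels of a hierarchy of random graphs, and their degree drops by a constant factor at each level.

We instead use $2^k$ layers of virtual nodes, each of which joins paths at only one level. Every level can then fix another $(\log n)/k$ address bits while doubling the path length. This is the merging pattern of Wagner's algorithm [18], which is related to that of Blum, Kalai and Wasserman [4]. The two ends of a pair meet at a random address, following Valiant and Brebner [17].

To remove randomness, we connect only a constant fraction of the pairs at a time. This fails with probability $e^{-\Omega(m\log n)}$, small enough for a union bound over all networks and instances. Haeupler et al. [14] use such a union bound over demands on a known topology. Here the topology may be chosen after the table, so some packets may be lost to congestion. We therefore analyze the sieve under arbitrary deletions.

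#### 1.1.2 Transformation

Ghaffari and Li simulate $T$ PRAM steps in $T\cdot\tau_{\rm mix}\cdot2^{O(\sqrt{\log n})}$ rounds, using randomness. Theorem 9 does so deterministically in $\tilde O(T\cdot2^k\tau_{\rm mix}+n^{1/k})$ rounds. In particular, after a single preprocessing of $\tilde O(\tau_{\rm mix})+n^{o(1)}$ rounds, each step costs $\tilde O(\tau_{\rm mix})$ rounds.

### 1.2 Some Other Related Work

A randomized tradeoff between preprocessing and routing time appears in the work of Chang et al. [6] on triangle enumeration. Haeupler, Räcke and Ghaffari [15] give randomized routing algorithms for general networks, with subpolynomial losses. If the topology is known in advance, deterministic routing with polylogarithmic overhead is possible [14]. Haeupler and Paramonov [13] maintain routings in expanders under edge deletions, after a centralized setup that takes polynomial time.

## 2 Multicommodity Routing

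We assume that $n$ exceeds a large constant. Until the end of the section, the nodes know an integer $\tau$ with $\tau_{\rm mix}\le\tau\le n^{O(1)}$. The diameter is at most $\tau$, since $P_u^\tau(v)>0$ for all $u,v$. The relative error in Definition 1 is submultiplicative in $t$, so for every positive integer $c$,
$$|P_u^{c\tau}(v)-\pi(v)|\le n^{-c}\pi(v). \tag{1}$$

Replacing every edge by $W$ parallel edges leaves the random walk unchanged and costs a factor $W$ in rounds. Hence it suffices to treat instances of load $1$, on multigraphs with $m\le n^{O(1)}$.

A *port* is a node together with one of its incident edges. We build a BFS tree and number the $2m$ ports in preorder. Sums and prefix computations in this order take $O(\tau)$ rounds.

The *leader* of an interval of ports is the top node of the smallest subtree containing them. For any family of disjoint intervals, **each tree edge lies in at most two of these subtrees**. Indeed, the ports below the edge form an interval, and at most two members of the family have ports both inside and outside it.

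**Definition 4.** A set of paths is *scheduled in $S$ rounds* if the nodes know forwarding rules that move one message along every path within $S$ rounds, with at most one message per edge, direction and round.

Such paths have congestion and dilation $O(S)$. A schedule can be replayed, reversed, or restricted to some of its paths.

### 2.1 Two Helper Lemmas

The first lemma connects two sets of ports when the algorithm may choose the pairing. Its proof is deferred to Appendix A.

**Lemma 5.** *Let $A$ and $A'$ be sets of ports of equal size. In $\tilde O(\tau)$ rounds, we can deterministically find a bijection from $A$ to $A'$ and paths between corresponding ports, scheduled in $\tilde O(\tau)$ rounds.*

The second is a variant of the random delays of [16]. A *transmission with parameter $C$* works as follows. Each packet waits for an independent, uniformly random number of steps in $\{1,\dots,C\}$. It then crosses one edge of its route per step.

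If more than $\Lambda$ remaining packets want to cross the same edge in the same direction and step, *all* of them are discarded. Here $\Lambda$ is a sufficiently large multiple of $\log n$. A step is implemented in $\Lambda$ rounds.

**Lemma 6.** *Let $C,\ell\le n^{O(1)}$. Suppose that packets independently choose routes of length at most $\ell$, where a route may also be fixed or empty. Suppose that these routes traverse each edge at most $C$ times in expectation. Then the transmission takes $O((C+\ell)\log n)$ rounds. For every $F$, it discards more than $F$ packets with probability at most $2e^{-F}$.*

*Proof.* A *cell* is a directed edge together with a step. Let $p_{a,z}$ be the probability that packet $a$ would occupy cell $z$ if nothing were discarded. A given traversal falls in a given step with probability at most $1/C$, so $\sum_a p_{a,z}\le1$.

Let $U_z$ be the set of packets discarded at $z$. These sets are disjoint, and each is empty or has more than $\Lambda$ elements. By independence, a given family of this form occurs with probability at most $\prod_z\prod_{a\in U_z}p_{a,z}$. Also, $\sum_{|U|=s}\prod_{a\in U}p_{a,z}\le1/s!$. Thus the number $Y$ of discarded packets satisfies
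$$\mathbb E\big[e^Y\big]\le\prod_z\Big(1+\sum_{s>\Lambda}\frac{e^s}{s!}\Big)\le2,$$
because there are $n^{O(1)}$ cells. Markov's inequality finishes the proof. ∎

### 2.2 The Sieve

We first describe the sieve without reference to communication.

Let $\beta$, $N$ and $E$ be powers of two with $N\le\beta^k$. An *address* is a string of $\log N$ bits. We divide it into $k$ *digits* of at most $\log\beta$ bits each, some of which may be empty.

We are given lists $L_1,\dots,L_{2^{k+1}}$, each containing $E$ *walks*. Every walk has a distinct name, a *label*, which is an address, and a port.

A *chain* is a sequence of walks. Its name is that of its first walk. Its left and right labels are those of its first and last walks. The chains of level $-1$ are the walks themselves.

For $j=0,\dots,k$, list $i$ of level $j$ is formed from lists $2i-1$ and $2i$ of level $j-1$, which we call the left and right lists. Their chains are put into *bins* as follows.

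- For $j=0$, the bin of a walk is its port.
- For $j\ge1$, the *inner* label of a chain is its right label if the chain is in the left list, and its left label otherwise. The other label is its *outer* label. Its bin is the pair consisting of the inner label and digit $j$ of the outer label.

In each bin, we pair left chains with right chains in order of their names, until one side runs out. Each pair is concatenated into a chain of level $j$.

By induction, the two labels of a level-$j$ chain agree in their first $j$ digits. In particular, level $k$ has a single list, and each of its chains has equal left and right labels. A walk belongs to at most one chain per level.

Finally, we allow a *deletion set* of pairs (name, level). A chain whose name and level occur in this set is removed as soon as it is formed.

**Lemma 7.** *Let $B=\max(2m,N\beta)$. Let $1/\eta\ge16(k+1)$ be a power of two, and suppose that*
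$$\eta^2E\ge2B\ln(2^{k+2}B).$$
*Fix a deletion set of size at most $E/8$. If all labels and ports are independent and uniform, then at least $3E/4$ chains remain at level $k$, except with probability at most $2(k+1)e^{-\eta^2E}$.*

*Proof.* The *class* of a level-$j$ chain is the common prefix of $j$ digits of its labels. Let $R_j$ be the number of possible classes, with $R_{-1}=R_0=1$. Put $q_j=(1-(j+1)\eta)E$. The number $q_j/R_j$ is an integer, since $\eta E\ge N$ is a power of two. Define the *deficit*
$$\Delta_j=\sum_{\text{lists of level }j}\ \sum_{\text{classes}}\Big(\frac{q_j}{R_j}-\text{number of remaining chains in this list and class}\Big)_+ ,$$
where $x_+=\max(x,0)$. If $F_j$ chains are deleted at level $j$, then $\Delta_{-1}=F_{-1}$. We show that the deficit grows only additively from level to level.

Fix $j\ge0$, and let $B_j\le B$ be the number of bins. We claim that, conditioned on which chains exist at level $j-1$ and on their classes, these chains fall into bins independently. Each is uniform over the $B_j/R_{j-1}$ bins compatible with its class.

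For $j=0$ this is the assumption on ports. For $j\ge1$, split the original lists into consecutive blocks of $2^j$, one block for each list of level $j-1$. Reveal all ports. Reveal the first $j-1$ digits of every label in the first and last list of each block, and all other labels completely. Since the deletion set is fixed, this determines the chains of level $j-1$ and their classes. The remaining digits of their left and right labels are still independent and uniform, which proves the claim.

Add $\Delta_{j-1}$ imaginary chains so that every list has at least $q_{j-1}/R_{j-1}$ chains in every class. Throw them into compatible bins in the same way. For a pair $b$ consisting of a level-$(j-1)$ list and a bin, let $X_b$ count the chains of that list in that bin. Then $\mathbb E[X_b]\ge q_{j-1}/B_j$. Define the total shortfall
$$S_j=\sum_b\big(q_j/B_j-X_b\big)_+ .$$

Removing the imaginary chains increases the total shortfall by at most $\Delta_{j-1}$. A bin then produces at least $q_j/B_j$ chains minus its left and right shortfalls. In each new list, every class is fed by exactly $B_j/R_j$ bins. Therefore
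$$\Delta_j\le\Delta_{j-1}+S_j+F_j. \tag{2}$$

It remains to bound $S_j$. For any set $U$ of pairs $b$, the sum $\sum_{b\in U}X_b$ is a sum of independent indicators with mean at least $|U|q_{j-1}/B_j$. Using $1-e^{-\eta}\ge\eta-\eta^2/2$, we get
$$\mathbb E\exp\Big(\eta\sum_{b\in U}\Big(\frac{q_j}{B_j}-X_b\Big)\Big)
\le\exp\Big(\frac{|U|}{B_j}\Big(\eta q_j-\big(\eta-\tfrac{\eta^2}{2}\big)q_{j-1}\Big)\Big)
\le\exp\Big(-\frac{|U|\eta^2E}{2B}\Big).$$
Now $S_j$ is the maximum of $\sum_{b\in U}(q_j/B_j-X_b)$ over all $U$, and there are at most $2^{k+1}B$ pairs $b$. Summing over $U$ gives
$$\mathbb E\big[e^{\eta S_j}\big]\le\big(1+e^{-\eta^2E/(2B)}\big)^{2^{k+1}B}\le2.$$
Hence $S_j>\eta E$ with probability at most $2e^{-\eta^2E}$.

If this happens for no $j$, then (2) gives $\Delta_k\le(k+1)\eta E+E/8$. The last list then contains at least
$$q_k-\Delta_k\ge E-2(k+1)\eta E-E/8\ge3E/4$$
chains. ∎

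### 2.3 Routing Pairs That Share a Key

An instance is *keyed* if each pair has its own $O(\log n)$-bit key, known to both ends, and each end knows whether it is the source or the target.

**Lemma 8.** *A keyed instance of load $\tilde O(1)$ can be solved deterministically in $\tilde O(2^k\tau+n^{1/k})$ rounds, with paths scheduled in $\tilde O(2^k\tau)$ rounds.*

*Proof.* We may assume load $1$. Then there are $K\le m$ pairs, and their ends occupy distinct ports. We describe a phase that connects at least $K/4$ of them within the stated bounds. Running $O(\log n)$ phases and concatenating their schedules proves the lemma.

All random choices below are read from a table known to every node. For now its entries are independent, and the input is fixed. We fix the table at the end.

**Parameters.** An input to a phase consists of the network, its identifiers and port orders, and the keyed pairs. It can be written with $O(m\log n)$ bits. Choose $F=\Theta(m\log n)$, with $F\ge m$, so that there are at most $e^{F/2}$ inputs. Let each of $\beta,\sigma,N,1/\eta,E_0$ be the least number in $\{1,2,4,\dots\}$ satisfying its condition:
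$$\beta^k\ge2n,\qquad \sigma\ge\frac{\beta}{2^k\tau},\qquad N\ge\min\Big(n,\frac{\sigma m}{\beta}\Big),$$
$$\frac1\eta\ge16(k+1),\qquad E_0\ge c_0\,\eta^{-2}kF\log n .$$
Here $c_0$ is a large constant. Put
$$E=\sigma E_0,\qquad \Gamma=\sigma2^k\tau .$$
The factor $\sigma$ lets us build more paths than we need and keep a sample of lower congestion.

We have $E_0=\tilde O(m)$ and $\beta\le4n^{1/k}$, and so $\beta\le\Gamma=O(2^k\tau+n^{1/k})$. Moreover, $N<2n\le\beta^k$ and $N\beta\le\max(2\sigma m,\beta)\le8\sigma m$. Thus the numerical assumptions of Lemma 7 hold.

**Hubs.** We create $H=2^kN$ virtual nodes called *hubs*, one for each layer in $\{1,\dots,2^k\}$ and each address. Divide every port into $H$ *slots*. Each hub receives a *territory* of $m$ slots, and different territories are disjoint.

- If $H\ge n$, each node $v$ forms $\lfloor H\deg(v)/m\rfloor$ territories from its own slots. This gives at least $2H-n\ge H$ territories, and we use the first $H$. Each hub is located at the node containing its territory.
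- If $H<n$, we use the first $H$ intervals of $m$ consecutive slots in preorder. Each hub is located at the leader of its interval. As with ports, each tree edge serves at most two territories. In this case $N<n$, and hence $N\ge\sigma m/\beta$.

Either assignment takes $O(\tau)$ rounds.

**Probes.** We perform one run for the sources and another for the targets, with the same hubs. We describe the first.

Using Lemma 5, match the occupied ports to equally many free ports and copy each key along its path. Repeat until more than $m$ ports are occupied. After $O(\log n)$ doublings, every source has the same number $r$ of numbered *replicas*, at distinct ports, with $rK>m$.

For every key $\kappa$, create *probes* named $(\kappa,i)$ for $1\le i\le\lfloor E/K\rfloor$, and divide them evenly among its replicas. A port holds at most $2E/m$ probes. The label of $(\kappa,i)$ is a uniformly random address, and we use *the same label in both runs*.

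The probes form the list $L_1$. We pad it to size $E$ with fewer than $K$ imaginary walks, which count as deleted.

**Walks.** For $i\ge2$, each of the $E$ walks of $L_i$ gets a uniformly random label. It is launched by the hub with that address in layer $\lfloor i/2\rfloor$, and first follows the tree to a uniformly random slot in the hub's territory. A probe starts at its replica instead.

Every walk then makes $c_1\tau$ lazy random steps, for a large constant $c_1$, and picks a uniformly random port of its last node. Its route consists of the edges it crosses.

There are $n^{O(1)}$ walks. By (1), every assignment of labels and ports has at most
$$(1+n^{-c_1})^{2^{k+1}E}\le2$$
times its probability under the uniform distribution. The table determines these labels and ports even for walks that are later discarded.

We next bound the expected number of traversals of an edge. A hub launches at most $2E/N$ walks in expectation. The tree is used only when $H<n$, and then it contributes at most $4E/N\le4\beta E_0/m=\tilde O(\Gamma)$ traversals per edge.

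The expected number of walks that begin their random steps at a given port is at most
$$\frac{2E}{Nm}\cdot H+\frac{2E}{m}=O(2^kE/m).$$
Since $\pi$ is stationary, each random step contributes $O(2^kE/m)$ expected traversals to each edge. Over all steps, this is $O(2^k\tau E/m)=\tilde O(\Gamma)$.

We send all walks in one transmission, which takes $\tilde O(\Gamma)$ rounds. The surviving walks have length $O(\tau)$. The running time bounds their congestion by a known number $C=\tilde O(\Gamma)$. Nodes record the name and position of each walk that they forward, so it can later be followed in either direction.

**Running the Sieve.** Level $0$ is formed at the ports where the walks end. In general, a chain in list $i$ of level $j$ is a path from layer $(i-1)2^j$ to layer $i2^j$, where layer $0$ stands for the probes. For $j\ge1$, all chains in a bin end at the same hub, namely the one whose address is their inner label. That hub pairs them and remembers which walks it has joined.

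Whenever a node forms a chain, it sends one packet along the chain, carrying its name and its two labels. The packet goes to the right end if the list index is odd, and to the left end otherwise. Thus it reaches the hub that needs the chain at the next level. At level $k$ it reaches layer $2^k$. If the packet is discarded, the chain counts as deleted.

The chains of one level share no walks. Their packets therefore have routes of congestion at most $C$ and length $O(2^k\tau)$. We send them in one transmission with fresh delays, in $\tilde O(\Gamma)$ rounds.

A run has $k+2$ transmissions. Apply Lemma 6 to each, conditioned on all earlier choices. Except with probability $2(k+2)e^{-F}$, the run has at most $(k+3)F\le E/8$ deletions, including the padding.

These deletions depend on the labels, so we apply Lemma 7 to *every* deletion set of size at most $(k+3)F$. There are $\exp(O(kF\log n))$ such sets. The probability that the conclusion of Lemma 7 fails for any of them is at most
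$$2\cdot\exp(O(kF\log n))\cdot2(k+1)e^{-\eta^2E}\le e^{-F},$$
provided that $c_0$ is large enough. The actual run is the sieve with one of these deletion sets. Hence at least $3E/4$ probes are connected to the hub in layer $2^k$ whose address equals their label.

**Selecting Paths.** The two runs use the same set of at most $E$ probe names. So at least $E/2$ names $(\kappa,i)$ arrive in both runs, necessarily at the same hub. For each such name, the hub joins the two chains into a *connection* between a source replica and a target replica of $\kappa$.

Keep each connection independently with probability $1/\sigma$. For each kept connection, send a single packet from the hub to the source replica, and from there along the whole connection to the target replica. An edge is traversed at most $3C/\sigma=\tilde O(2^k\tau)$ times in expectation. This transmission takes $\tilde O(2^k\tau)$ rounds, and it discards at most $F$ packets except with probability $2e^{-F}$. It also provides a schedule for the surviving connections.

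We claim that more than $K/4$ keys have a surviving connection. Fix a set $U$ of at most $K/4$ keys. At least $E/2-E/4$ connections have keys outside $U$. By a Chernoff bound, at least $E_0/8$ of them are kept, except with probability $e^{-E_0/32}$. This holds for all $U$ at once, except with probability $2^Ke^{-E_0/32}\le e^{-F}$. Since $F<E_0/8$, no such $U$ contains the keys of all surviving connections, and the claim follows.

By reversing the doublings, each target learns the least index $i$ that reached one of its replicas, if there is one. It sends a confirmation back along that connection to the source. The final path goes from the source to its replica, along the connection, and from the other replica to the target. These paths are scheduled in $\tilde O(2^k\tau)$ rounds, and the whole phase takes $\tilde O(\Gamma)$ rounds.

**Fixing the Table.** The table has an entry for each possible name and each choice made for that name. For a random step, it has one entry for each possible degree. It therefore has polynomial size, and its format depends only on $n,m,\tau,k$.

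For a fixed input with $\tau_{\rm mix}\le\tau$, the phase fails with probability $O(k)e^{-F}$. There are at most $e^{F/2}$ inputs. Hence all but an $O(k)e^{-F/2}$ fraction of the tables succeed on every such input.

Each node finds the lexicographically first of these tables by simulating the phase on all such inputs. This needs no communication, and all nodes obtain the same table. The pairs left after a phase form another input, so the table serves all phases. ∎

### 2.4 General Instances

We can now prove the main theorem. The preprocessing embeds a sorting network, and instances are solved by sorting. The reduction from routing to sorting is standard; see [5].

*Proof of Theorem 2.* Again assume load $1$. Let $M$ be the least power of two with $M\ge4m$. Distribute $M$ numbered *wires* over the ports in order, between two and four per port.

Consider all pairs of wires whose numbers are consecutive or differ in one bit. They form a keyed instance of load $O(\log n)$, with the two wire numbers as the key. The preprocessing solves it by Lemma 8. Afterwards, bitonic sort [3] sorts one item per wire with $O(\log^2n)$ uses of the schedule, that is, in $\tilde O(2^k\tau)$ rounds. Empty wires hold the value $\infty$.

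Given an instance, each source creates a *request* containing the identifier of its target. Each node also creates a *marker* containing its identifier and its first port number. Sort all these items by identifier, with markers first among equal identifiers.

By a prefix computation, each request learns the marker preceding it and its distance $j$ from that marker. It chooses the $j$-th port of its target as its destination. The destinations exist and are distinct because the load is $1$. Reverse the sort to return the requests to their sources.

Now let every port create a placeholder with its own number. Sort the requests and placeholders by port number, with placeholders first. Each request lands directly after the placeholder of its destination. It moves to that wire and follows the placeholder's route backwards. This delivers all requests in $\tilde O(2^k\tau)$ rounds, and their trajectories are the required paths.

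Finally, the nodes need not know $\tau_{\rm mix}$. They start with $\tau$ equal to the depth of the BFS tree, which is at most $\tau_{\rm mix}$. They run the preprocessing for its allotted time, check over the tree whether all wire pairs were connected, and double $\tau$ if not. A completed schedule is valid for any guess. The process stops with $\tau\le2\tau_{\rm mix}$, after $O(\log n)$ guesses. ∎

## 3 Parallel to Distributed

**Parallel Model Assumptions.** We follow [11]. The PRAM has $2m$ processors, words of $O(\log n)$ bits, and concurrent reads and writes, with an arbitrary writer succeeding. We allow $n^{O(1)}$ shared memory cells. The input graph is stored as adjacency lists, and an output subgraph is stored as an array of edges.

**Distributed Model Assumptions.** The input graph is the network. If the output is a subgraph, each node must learn which of its edges belong to it.

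**Theorem 9.** *For every integer $1\le k\le\log n$, a parallel graph algorithm with $T$ steps can be simulated in $\tilde O(T\cdot2^k\tau_{\rm mix}+n^{1/k})$ rounds. The simulation uses no randomness beyond that of the parallel algorithm.*

*Proof.* We use the following result of Alt, Hagerup, Mehlhorn and Preparata [1]. A PRAM with $p$ processors and $p^{O(1)}$ memory cells can be simulated deterministically on a bounded-degree network with $p$ processors, in $O(\log^2p)$ steps per PRAM step. The simulation uses a fixed assignment of memory cells to processors, which our nodes can find by local search. Concurrent accesses can be resolved beforehand by sorting, at a further polylogarithmic cost.

**Processors.** Take $p=2m$ and place one processor at each port. The edges of the bounded-degree network form a keyed instance of load $O(1)$. Apply Lemma 8, guessing $\tau$ as above. After $\tilde O(2^k\tau_{\rm mix}+n^{1/k})$ rounds, each PRAM step costs $\tilde O(2^k\tau_{\rm mix})$ rounds.

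**Input.** Number the nodes in preorder, and let neighbors exchange their numbers. The port numbers give the positions in the adjacency lists. The processors can therefore write the input in $O(1)$ PRAM steps.

**Output.** For each output edge $\{u,v\}$, a processor marks a memory cell indexed by $\{u,v\}$. Each port then reads the cell of its own edge. ∎

### 3.1 An Application

A minimum spanning tree can be computed deterministically in $O(\log n)$ PRAM steps with a linear number of processors [8]. Theorem 9 gives the following improvement of the MST bounds in [11] and [5].

**Corollary 10.** *For every integer $1\le k\le\log n$, a minimum spanning tree can be computed deterministically in $\tilde O(2^k\tau_{\rm mix}+n^{1/k})$ rounds. In particular, $\tilde O(\tau_{\rm mix}\cdot2^{\sqrt{\log n}})$ rounds suffice.*

## 4 Conclusion and Open Problems

We reduced the overhead of routing in mixing time to $\tilde O(2^{\sqrt{\log n}})$, and made both routing and PRAM simulation deterministic.

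Ghaffari and Li asked whether running time, congestion and dilation can all be polylogarithmic on random graphs. We do not settle this question. We obtain polylogarithmic congestion, dilation and time per instance, but only after $\tilde O(n^{1/\log\log n})$ rounds of preprocessing. In our algorithm, a hub that handles about $\beta$ paths fixes about $\log\beta$ address bits, and each level doubles the path length. These two costs balance at $2^{\sqrt{\log n}}$. We prove no lower bound for other algorithms.

A second open problem is to construct a suitable table in polynomial time, or to reach the same deterministic bound without one.

## Appendix A: Matching Two Sets of Ports

We obtain a fractional flow by diffusion and round it one bit at a time. The rounding method is due to Cohen [9]; a distributed version appears in [12]. Grouping the ports first keeps the congestion constant, so the resulting paths are easy to schedule.

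*Proof of Lemma 5.* Let $K=|A|$. It suffices to match at least $3K/8$ ports with a schedule of $O(\tau)$ rounds, since we can repeat this $O(\log n)$ times. If $K<\tau$, we match all ports in order through the root, by pipelining.

Otherwise, let $g=\lfloor K/\tau\rfloor$, so that $g\tau\ge K/2$. In each of $A$ and $A'$, form $g$ groups of $\tau$ members that are consecutive within the set. Each group has a leader, and each tree edge serves at most two groups from each set. Let $b(v)$ be the number of $A$-groups led by $v$ minus the number of $A'$-groups led by $v$.

For a flow $f$, let $\partial f(v)$ be the net flow out of $v$. We use the potential
$$\Phi(f)=\|\partial f-b\|_1+\frac{\|f\|_1}{64\tau}.$$

**A Fractional Flow.** The leader of each $A$-group sends mass $1/\tau$ along the tree to each member. This mass then follows the lazy random walk for $\tau$ steps, splitting fractionally.

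Throughout the walk, the mass at $v$ is at most $\deg(v)/\tau$. So each step moves at most $1/(2\tau)$ across an edge in either direction. The final mass is within $\ell_1$-distance $g/n$ of $g\pi$. Do the same for $A'$ and subtract the two flows. The result satisfies
$$\|f\|_\infty\le5,\qquad\|f\|_1\le4g\tau,\qquad\|\partial f-b\|_1\le2g/n.$$

We compute it in $O(\tau)$ rounds, rounding every transfer to a multiple of $2^{-p}$. A walk step does not increase $\ell_1$-errors, so this changes $f$ by $O(m\tau^22^{-p})$ in $\ell_1$-norm. For a suitable $p=O(\log n)$, we obtain $\|f\|_\infty\le6$ and $\Phi(f)\le g/8$.

**Rounding.** We process $\theta=2^{-p},2^{-p+1},\dots,1/2$ in turn. At the start of a stage, all values of $f$ are multiples of $\theta$. Call an edge *odd* if its value is an odd multiple. There are at most $\|f\|_1/\theta$ odd edges.

Each node pairs up its odd edges, leaving at most one unpaired. This partitions the odd edges into open and closed trails. At the end of an open trail, $\partial f-b$ is an odd multiple of $\theta$.

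Put $L=256\tau p$. On each trail, compute a set of edges at mutual distance at least $L$ such that every edge is within distance $O(L\log n)$ of the set. The ruling set algorithm of [2] does this deterministically in $O(L\log n)$ rounds. Assign each edge to its closest chosen edge. This cuts the trails into segments of length $O(L\log n)$, with at most $\|f\|_1/(\theta L)$ cuts in total.

Push $\theta$ units of flow along each segment, in one of its two directions. All values become multiples of $2\theta$ and remain in $[-6,6]$.

To choose the direction, add up the changes in the terms of $\Phi$ caused by the segment's edges and by those of its ends that are trail ends. Ignore the cuts for now. Each of these terms is a weighted absolute value of an odd multiple of $\theta$, and each node has at most one trail end. Hence reversing the direction negates the sum. We choose a direction for which the sum is nonpositive.

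Each cut adds at most $2\theta$ to $\|\partial f-b\|_1$. So the stage increases $\Phi$ by at most
$$\frac{2\|f\|_1}{L}\le\frac{128\tau}{L}\,\Phi(f)=\frac{\Phi(f)}{2p}.$$
After all $p$ stages, which take $\tilde O(\tau)$ rounds, the flow is integral and $\Phi(f)\le e^{1/2}g/8\le g/4$.

**Paths.** At each node, take the entering flow units and the $A$-groups that it leads. Pair as many of them as possible with the leaving flow units and the $A'$-groups that it leads. Following these pairings from each $A$-group gives $g$ paths that use distinct flow units.

At most $\|\partial f-b\|_1$ of these paths fail to end at an $A'$-group. At most $\|f\|_1/(64\tau)$ are longer than $64\tau$. Thus at least $g-\Phi(f)\ge3g/4$ groups are matched by paths of length at most $64\tau$ and congestion at most $6$. We find these paths by following the pairings for $64\tau$ steps.

For each matched pair of groups, match their members in order. Their $\tau$ messages are gathered at the first leader, pipelined along the path, and distributed by the second leader. Every edge serves $O(1)$ groups, so this takes $O(\tau)$ rounds. We have matched at least $3g\tau/4\ge3K/8$ ports. ∎
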